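\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\renewcommand{\d}{{\rm d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
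\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vi}{\boldsymbol{i}}

\begin{document}

\begin{center}
{\Large \bf A necessary and sufficient condition for resolution of sigma-fields for action evolutions with infinite past}
\end{center}

\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We characterize the action evolutions whose observation $\sigma$-field admits a resolution into a reduced driving noise, the remote past and a third noise. The state space is any standard Borel space, the driving mappings need not be identically distributed, and the number of particles is arbitrary. In particular this settles the mono-particle problem left by Ito, Sera and Yano. We also determine, for every evolution, the intersection of the observation and the driving noise, and we describe the third noise on a finite state space by a permutation group.
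\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{align}
X_k = N_k X_{k-1}, \quad k \in \bZ, \label{eq:ae}
\end{align}
in which independent random mappings $N_k$ act on an \emph{observation} $X=(X_k)_{k\in\bZ}$. There is no initial time, and the observation may carry randomness which comes neither from the \emph{driving noise} $\cF^N_k=\sigma(N_j:j\le k)$ nor from the \emph{remote past} $\cF^X_{-\infty}=\bigcap_k\cF^X_k$, where $\cF^X_k=\sigma(X_j:j\le k)$. Ito--Sera--Yano \cite{ISY} asked for a resolution
\begin{align}
\cF^X_k=\cG^N_k\vee\cF^X_{-\infty}\vee\sigma(U_k) \label{eq:res}
\end{align}
with $\cG^N_k\subset\cF^N_k$ and with $U_k$ independent of the driving noise and the remote past.

Their main theorem gives \eqref{eq:res} under three assumptions: the state space is finite, $N$ is iid, and one observes $m_\mu$ distinct particles, $m_\mu$ being the least rank of a composition of the driving mappings. They describe the case of one particle as difficult and leave it unsolved. We remove all three assumptions and decide exactly when \eqref{eq:res} holds.

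\subsection{Action evolutions and resolution problems}

Let $V$ and $\Sigma$ be standard Borel spaces and let $\Sigma\times V\ni(f,x)\mapsto fx\in V$ be measurable. We regard elements of $\Sigma$ as mappings of $V$, and take $\Sigma=V^V$ when $V$ is countable. We write $\cP(V)$ for the set of probabilities on $V$, and $\cS(\lambda)$ for the support of a discrete probability $\lambda$. For $\nu\in\cP(\Sigma)$ and $\lambda\in\cP(V)$, let $\nu*\lambda$ be the law of $fx$ under $\nu(\d f)\lambda(\d x)$. All $\sigma$-fields of events are augmented by the null events. Fix a sequence $(\mu_k)_{k\in\bZ}$ in $\cP(\Sigma)$.

\begin{Def}
An \emph{evolution} is a pair $(X,N)$ of processes with values in $V$ and $\Sigma$ such that \eqref{eq:ae} holds a.s.\ and each $N_k$ has law $\mu_k$ and is independent of $\cF^{X,N}_{k-1}:=\cF^X_{k-1}\vee\cF^N_{k-1}$. An \emph{$m$-particle evolution} $(\bX,N)$ is an evolution on $V^m$ for the componentwise action.
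\end{Def}

Thus every statement about evolutions applies to any number of particles. We write $\cT=\cF^X_{-\infty}$, $X_{\le k}=(X_j)_{j\le k}$ and $N_{k,j}=N_k\cdots N_{j+1}$. The laws $\lambda_k$ of $X_k$ determine the law of $(X,N)$. The following notions are those of \cite[Definitions 1.3 and 1.4]{ISY}.

\begin{Def}
A sequence of random variables $(U_k)$ is a \emph{third noise} if, for all $k$, the $\sigma$-fields $\cF^N_k$, $\cT$, $\sigma(U_k)$ are independent and generate $\cF^{X,N}_k$. The \emph{observation admits a resolution} if there are a third noise and $\sigma$-fields $\cG^N_k\subset\cF^N_k$, called a \emph{reduced driving noise}, which satisfy \eqref{eq:res} for all $k$.
\end{Def}

\subsection{Conditional laws given the driving noise}

We recall a result of Brossard--Leuridan \cite[Proposition 1, Theorem 3 and the remark after its proof]{BL}, which does not require the $\mu_k$ to be equal.

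\begin{Prop}\label{prop:BL}
For every evolution the following hold:
\begin{enumerate}
\item $\bigcap_k\cF^{X,N}_k=\cT$.
\item There is a $\cT$-measurable variable $d$ in $\bN\cup\{\infty\}$ such that the conditional laws of $X$ and of each $X_{\le k}$ given $\sigma(N)\vee\cT$ are a.s.\ uniform on $d$ points if $d<\infty$, and diffuse if $d=\infty$.
\end{enumerate}
\end{Prop}

We call $d$ the \emph{multiplicity}. Set
\begin{align}
\pi_k=\bP(X_k\in\cdot\mid N),\qquad \rho_k=\bE[\pi_k\otimes\pi_k]\in\cP(V^2).
\end{align}
By Lemma \ref{lem:basic}, $\rho_k$ is computed from the two-point motion:
\begin{align}
\rho_k(A\times B)=\lim_{j\to-\infty}\iint\bP(N_{k,j}x\in A,\ N_{k,j}y\in B)\,\lambda_j(\d x)\lambda_j(\d y). \label{eq:rho}
\end{align}

\begin{Def}
An evolution is \emph{rigid} if, for every $k$ and $\rho_{k-1}$-a.e.\ $(x,y)$, the map $f\mapsto fy$ agrees $\mu_k$-a.e.\ with a measurable function of $fx$.
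\end{Def}

For countable $V$ this means that, whenever $\rho_{k-1}\{(x,y)\}>0$,
\begin{align}
fx=gx\ \Longrightarrow\ fy=gy\qquad\text{for $\mu_k\otimes\mu_k$-a.e.\ $(f,g)$}. \label{eq:rigid}
\end{align}

\subsection{Main result}

We call $\cC_k:=\cF^X_k\cap\cF^N_k$ the \emph{common noise}.

\begin{Thm}\label{thm:main}
Let $(X,N)$ be an arbitrary evolution.
\begin{enumerate}
\item A third noise exists if and only if $d$ is a.s.\ constant.
\item The evolution is rigid if and only if $\cF^X_k$ and $\cF^N_k$ are conditionally independent given $\cC_k$ for every $k$.
\item The observation admits a resolution if and only if the evolution is rigid and $d$ is a.s.\ constant. In that case the only reduced driving noise is $\cG^N_k=\cC_k$. One can take $U_k$ independent of $\sigma(N)\vee\cT$ and uniform on $d$ points, or on $[0,1]$ if $d=\infty$.
\end{enumerate}
\end{Thm}

Claim (i) is a small addition to \cite[Corollary 4]{BL}; the substance lies in (ii) and (iii).

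For iid noise with law $\mu$ the criterion becomes combinatorial. The \emph{$m$-point motion} is the Markov chain $\vx\mapsto N_k\vx$ on $V^m$. When $V$ is finite, let $S$ be the semigroup generated by $\cS(\mu)$ and let $m_\mu=\min_{s\in S}\#(sV)$. The \emph{F-cliques} are the sets $sV$ with $s\in S$ and $\#(sV)=m_\mu$; see \cite[Lemma 3.1]{ISY}.

\begin{Thm}\label{thm:iid}
Suppose that $\mu_k=\mu$ for all $k$.
\begin{enumerate}
\item If $X$ is stationary and ergodic, then $d$ is constant. Hence the observation admits a resolution if and only if the evolution is rigid.
\item If $V$ is countable and $(\lambda_k)$ is periodic, then $\rho_k\{(x,y)\}>0$ if and only if $x,y\in\cS(\lambda_k)$ and $(x,y)$ is positive recurrent for the two-point motion.
\item If $V$ is finite, an $m$-particle evolution with marginal laws $\Lambda_k$ is rigid if and only if
\begin{align}
f\vx=g\vx\ \Longrightarrow\ f\vy=g\vy \label{eq:clique}
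\end{align}
for all $k$, all F-cliques $F$, all $\vx,\vy\in F^m\cap\cS(\Lambda_k)$ and all $f,g\in\cS(\mu)$.
\end{enumerate}
\end{Thm}

If the components of $\vx$ exhaust $F$, then \eqref{eq:clique} is automatic. This explains why $m_\mu$ distinct particles suffice in \cite{ISY}. At the other extreme, (i) and (iii) give the following.

\begin{Cor}\label{cor:mono}
Let $V$ be finite, let $\mu_k=\mu$ and let the one-point motion be irreducible. The stationary mono-particle evolution admits a resolution of the observation if and only if any two mappings of $\cS(\mu)$ which agree at one point of an F-clique agree on the whole of that F-clique.
\end{Cor}

\subsection{The common noise}

We next compute $\cC_k$, whether or not the evolution is rigid. For $\lambda\in\cP(V)$, let $\cI_l(\lambda)$ be the $\sigma$-field of measurable sets $B\subset\Sigma$ such that, for $\lambda$-a.e.\ $x$, the indicator $1_B(f)$ agrees $\mu_l$-a.e.\ with a measurable function of $fx$. Let $\Psi_l(\lambda,f)\in\cP(\Sigma)$ be the conditional probability $\mu_l(\,\cdot\mid\cI_l(\lambda))$ evaluated at $f$. Lemma \ref{lem:psi} provides a jointly measurable version. For $l>j$ define recursively
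\begin{align}
\lambda_{j,j}=\pi_j,\qquad \nu_{l,j}=\Psi_l(\lambda_{l-1,j},N_l),\qquad \lambda_{l,j}=\nu_{l,j}*\lambda_{l-1,j}. \label{eq:rec}
\end{align}

\begin{Thm}\label{thm:common}
For every evolution there are random probabilities $\nu_l$ on $\Sigma$ such that $\nu_{l,j}(B)\to\nu_l(B)$ a.s.\ as $j\to-\infty$ for each measurable $B$, and
\begin{align}
\cF^X_k\cap\cF^N_k=\sigma(\nu_l:l\le k). \label{eq:common}
\end{align}
Moreover, for $l\le k$,
\begin{align}
\bP(N_l\in\cdot\mid\cF^{X,N}_{l-1}\vee\cC_k)=\nu_l. \label{eq:env}
\end{align}
\end{Thm}

\begin{Rem}\label{rem:automaton}
For finite $V$ the recursion is a finite automaton. For $A\subset V$, join $f,g\in\cS(\mu_l)$ when they agree at some point of $A$, and let $[f]_A$ be the connected component of $f$. These components are the atoms of $\cI_l(\lambda)$ when $A=\cS(\lambda)$. Hence $\nu_{l,j}=\mu_l(\,\cdot\mid C_{l,j})$, where
\begin{align}
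A_{j,j}=\cS(\pi_j),\qquad C_{l,j}=[N_l]_{A_{l-1,j}},\qquad A_{l,j}=C_{l,j}A_{l-1,j}.
\end{align}
These operations are monotone in the set $A$, and $A_{j,j-1}\supset N_jA_{j-1,j-1}=A_{j,j}$. So $C_{l,j}$ increases to a set $C_l$ as $j\to-\infty$, and $\cC_k=\sigma(C_l:l\le k)$.
\end{Rem}

In the ergodic case we obtain a substitute for the resolution when rigidity fails.

\begin{Cor}\label{cor:dich}
Let $\mu_k=\mu$ and let $X$ be stationary and ergodic. Then
\begin{align}
\cF^X_k=\cC_k\vee\cT\vee\sigma(\Theta_k)
\end{align}
for some variables $\Theta_k$, the three $\sigma$-fields on the right being independent. In the rigid case $\Theta$ can be taken to be a third noise. Otherwise it cannot, and $\Theta_k$ can be taken uniform on $[0,1]$, even if $d<\infty$.
\end{Cor}

\subsection{Finite state spaces with non-identically distributed noise}

Let $V$ be finite and let $(\mu_k)$ be arbitrary. Let
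\begin{align}
\Gamma=\{x\in V^{\bZ}:x_k=N_kx_{k-1}\text{ for all }k\}
\end{align}
be the random set of \emph{trajectories}, and let $\Gamma_k$ be the set of their restrictions to times $\le k$. We shall see that $n:=\#\Gamma$ is a.s.\ constant and $1\le n\le\#V$. Write $[n]=\{1,\ldots,n\}$. An \emph{enumeration} is a bijection $[n]\to\Gamma$, also viewed as a path in $V^n$. We view $\vi\in[n]^m$ as a map $[m]\to[n]$, so that the symmetric group $\fS_n$ acts on $[n]^m$ by composition.

\begin{Thm}\label{thm:finite}
There exist a subgroup $H\subset\fS_n$, depending only on $(\mu_k)$, and enumerations $\bY^{(k)}$, with $\bY^{(k)}_{\le k}$ a measurable function of $\Gamma_k$, which have the following properties. Let $(\bX,N)$ be any $m$-particle evolution and define $I_k\in[n]^m$ by $\bX=\bY^{(k)}\circ I_k$.
\begin{enumerate}
\item The orbit $Z=HI_k$ does not depend on $k$, and $\cF^{\bX}_{-\infty}=\sigma(Z)$. The law of $Z$ determines that of $(\bX,N)$, and every law on the set of $H$-orbits in $[n]^m$ occurs.
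\item Given $\sigma(N)\vee\cF^{\bX}_{-\infty}$, the variable $I_k$ is uniform on $Z$. In particular $d=\#Z$.
\item If the particles exhaust $\Gamma$ a.s., then the observation admits the resolution
\begin{align}
\cF^{\bX}_k=\sigma(\Gamma_k)\vee\sigma(Z)\vee\sigma(U_k)
\end{align}
with $U_k$ uniform on $H$.
\end{enumerate}
\end{Thm}

For iid noise we have $n=m_\mu$ (Remark \ref{rem:n}). Thus (iii) extends the resolution in \cite[Theorems 1.13 and 5.3]{ISY} to all independent noises. We make no claim of a group structure for infinite $V$.

\subsection{Historical remarks}

Equation \eqref{eq:ae} goes back to Tsirelson's example \cite{Ts}. Yor \cite{Yor} resolved the observation on the torus, and Hirayama--Yano \cite{HY1} on compact groups, for noises which need not be iid. There $N_k=X_kX_{k-1}^{-1}$, so rigidity is automatic. For compact semigroup actions, Hirayama--Yano \cite{HY2} described the solutions when the infinite products of the noise converge a.s.

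The closest works are \cite{BL} and \cite{ISY}. Brossard--Leuridan \cite{BL} found a third noise when $\cT$ is trivial, and used the two-point motion to decide whether $\cF^X_k\subset\cF^N_k$ for stationary countable chains. Yano \cite{Y} treated the finite case by road colorings. Neither paper asks whether the observation itself splits as in \eqref{eq:res}. Ito--Sera--Yano \cite{ISY} obtained their resolution from the Rees decomposition, which also gives them an explicit algebraic factorization of the process. Our proofs use conditional laws instead.

Several of our tools are borrowed. Two conditionally independent solutions driven by one noise appear in Yamada--Watanabe \cite{YW} and in \cite[Theorem 9]{BL}. The proof of Proposition \ref{prop:rigid} uses the idea known in information theory as double Markovity; see \cite{CK}. The connected components in Remark \ref{rem:automaton} are, for a single step, the common part of G\'acs--K\"orner \cite{GK}. Independent complements go back to Rokhlin \cite{Ro}, and the finiteness of the remote past of a finite inhomogeneous chain goes back to Blackwell \cite{Bl}.

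\subsection{Organization}

Section \ref{sec:ex} contains examples. Section \ref{sec:cond} computes the law of the noise given the observation, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Theorems \ref{thm:common} and \ref{thm:finite} are proved in Sections \ref{sec:common} and \ref{sec:finite}. Section \ref{sec:iid} proves Theorem \ref{thm:iid} and Corollary \ref{cor:dich}.

\section{Examples}\label{sec:ex}

\subsection{The five-state example}

We return to the example of \cite{Y} and \cite[Section 2]{ISY}. Let $V=\{1,\ldots,5\}$ and let $\mu$ be uniform on the two mappings whose lists of values are
\begin{align}
f=[2,3,4,1,5],\qquad g=[2,5,5,2,4].
\end{align}
The one-point motion is irreducible and aperiodic. The F-cliques are $A=\{1,3,5\}$ and $B=\{2,4,5\}$, with $fB=A$ and $fA=gA=gB=B$.

Since $f1=g1$ and $f3\ne g3$, Corollary \ref{cor:mono} shows that \emph{the mono-particle evolution admits no resolution of the observation}. On the other hand, $f$ and $g$ agree only at $1$. So every stationary ergodic evolution of two distinct particles satisfies \eqref{eq:clique} and admits a resolution, although $m_\mu=3$.

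Let us find the common noise of the mono-particle evolution. By Remark \ref{rem:n}, $F_k:=\cS(\pi_k)$ is an F-clique. If $F_{l-1}=B$, the components of Remark \ref{rem:automaton} are $\{f\}$ and $\{g\}$. If $F_{l-1}=A$, there is one component $\{f,g\}$, and it sends $A$ onto $B$. Hence $A_{l,j}=F_l$ for all $j\le l$, and $C_l$ is a function of $(F_{l-1},F_l)$. Also $F_l=A$ if and only if $C_l=\{f\}$. We obtain
\begin{align}
\cF^X_k\cap\cF^N_k=\sigma(F_l:l\le k).
\end{align}

\subsection{Optimality of the number $m_\mu$}

Let $n\ge2$ and $V=[n+1]$. Let $a$ and $b$ fix $1,\ldots,n-1$, let $a$ send both $n$ and $n+1$ to $n$, and let $b$ send both to $n+1$. Let $\mu$ be uniform on $\{\tau a:\tau\in\fS_n\}\cup\{b\}$. The F-cliques are $[n]$ and $[n-1]\cup\{n+1\}$, so $m_\mu=n$.

Take any $m$-particle evolution with $m<n$, and take $\vz\in\cS(\Lambda_{k-1})$. Then $\tau a\vz\in\cS(\Lambda_k)$ for all $\tau$. So $\cS(\Lambda_k)$ contains some $\vx\in[n-1]^m$ and some $\vy\in[n]^m$ with $y^1=n$. We have $a\vx=b\vx$ and $a\vy\ne b\vy$. Therefore \emph{no evolution with fewer than $m_\mu$ particles admits a resolution of the observation}.

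\subsection{Non-identically distributed noise}

Let $V=\{0,1\}$ and $0<\varepsilon_k<1$. Let $\mu_k$ give mass $(1-\varepsilon_k)/2$ to each bijection and $\varepsilon_k/2$ to each constant mapping. Every $\lambda_k$ is uniform, and \eqref{eq:rho} gives
\begin{align}
\rho_k\{(0,1)\}=\frac14\prod_{j\le k}(1-\varepsilon_j).
\end{align}
Condition \eqref{eq:rigid} fails for $(x,y)=(0,1)$. Hence the mono-particle observation admits a resolution if and only if $\sum_{j\le0}\varepsilon_j=\infty$, in which case $X$ is a function of $N$. Unlike in Corollary \ref{cor:mono}, the answer is not determined by the supports of the mapping laws.

\subsection{Non-constant multiplicity}

Let $V$ be the disjoint union of $\bZ/2\bZ$ and $\bZ/4\bZ$, and let $N_k$ add $0$ or $1$ with equal probabilities. Let $X$ be stationary and charge both components. It is rigid, because $(X_{k-1},X_k)$ determines $N_k$. But $d$ takes both values $2$ and $4$, so there is no third noise.

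\section{The noise given the observation}\label{sec:cond}

Set $K_k=\bP(X_{\le k}\in\cdot\mid N)$. On an extension of the probability space, let $X'$ be such that $X$ and $X'$ are conditionally iid given $N$. We call $X'$ the \emph{companion} of $X$.

\begin{Lem}\label{lem:basic}
\begin{enumerate}
\item Let the $N_k$ be independent with laws $\mu_k$, and let $Y_k=N_kY_{k-1}$ a.s. Then $(Y,N)$ is an evolution if and only if $\bP(Y_{\le k}\in\cdot\mid N)$ is $\cF^N_k$-measurable for every $k$.
\item For every evolution, $\sigma(N)$ and $\cT$ are independent, $((X,X'),N)$ is a two-particle evolution with marginal laws $\rho_k$, and \eqref{eq:rho} holds.
\end{enumerate}
\end{Lem}

\begin{proof}
Both conditions in (i) say that $(N_i)_{i>k}$ is independent of $\cF^{Y,N}_k$ for every $k$.

For (ii), note that $\cT$ is independent of $(N_i)_{i>k}$ for every $k$, hence of $N$. By (i), $K_k$ is $\cF^N_k$-measurable. So is $K_k\otimes K_k$, and (i) applies to $(X,X')$. Finally, by martingale convergence,
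\[
\lambda_j\{x:N_{k,j}x\in A\}=\bP(X_k\in A\mid N_{j+1},\ldots,N_k)\longrightarrow\pi_k(A)
\]
as $j\to-\infty$, which gives \eqref{eq:rho}.
\end{proof}

Let $\kappa_k(x,x';\cdot)$ be the conditional law of $f$ under $\mu_k$ given $fx=x'$. By disintegration of kernels \cite[Chapter 1]{Ka}, it can be chosen jointly measurable in $(x,x')$. Write $\kappa^X_k=\kappa_k(X_{k-1},X_k;\cdot)$ and
\begin{align}
\cA_k=\cF^{X,X',N}_{k-1}\vee\sigma(X_k)\vee\sigma(N_i:i>k).
\end{align}
The variable $N_k$ is independent of $\cF^{X,X',N}_{k-1}\vee\sigma(N_i:i>k)$, and $X_k=N_kX_{k-1}$. Hence
\begin{align}
\bP(N_k\in\cdot\mid\cA_k)=\kappa^X_k. \label{eq:kappa}
\end{align}
By \eqref{eq:ae} we also have
\begin{align}
\cA_k\supset\sigma(X)\vee\sigma(N_i:i\ne k). \label{eq:Ak}
\end{align}

\begin{Lem}\label{lem:product}
The conditional law of $N$ given $X$ is $\bigotimes_k\kappa^X_k$. Moreover,
\begin{align}
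\sigma(X)\cap\cF^N_k=\cC_k,\qquad\bigcap_j(\cF^N_j\vee\cF^X_k)=\cF^X_k. \label{eq:cap}
\end{align}
\end{Lem}

\begin{proof}
The first claim follows from \eqref{eq:kappa} and \eqref{eq:Ak} by successive conditioning. It shows that $\bE[\phi\mid X]$ is $\cF^X_k$-measurable for bounded $\cF^N_k$-measurable $\phi$. This gives the first identity in \eqref{eq:cap}.

Let $\phi=\phi_1(X_{\le k})\phi_2(N_{i+1},\ldots,N_k)$ with $\phi_1,\phi_2$ bounded. The first claim shows that $\bE[\phi\mid\cF^N_j\vee\cF^X_k]$ is $\cF^X_k$-measurable for $j\le i$. Such $\phi$ span a dense subspace of $L^2(\cF^{X,N}_k)$, so the second identity follows.
\end{proof}

\begin{Lem}\label{lem:dirac}
The following are equivalent:
\begin{enumerate}
\item the evolution is rigid;
\item $\kappa^X_k*\delta_{X'_{k-1}}$ is a.s.\ a Dirac mass for every $k$;
\item $X'_k$ is $\cA_k$-measurable for every $k$.
\end{enumerate}
\end{Lem}

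\begin{proof}
The measure $\kappa_k(x,x';\cdot)*\delta_y$ is the conditional law of $fy$ given $fx=x'$ under $\mu_k$, and $(X_{k-1},X'_{k-1},N_k)$ has law $\rho_{k-1}\otimes\mu_k$. So (i) and (ii) are equivalent. By \eqref{eq:kappa}, the measure in (ii) is the conditional law of $X'_k=N_kX'_{k-1}$ given $\cA_k$. So (ii) and (iii) are equivalent.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Constructing an independent complement}

The following lemma is the usual quantile construction; compare the proof of \cite[Corollary 4]{BL}.

\begin{Lem}\label{lem:quantile}
Let $Y$ take values in a standard Borel space, let $\cB$ be a $\sigma$-field and set $L=\bP(Y\in\cdot\mid\cB)$. Suppose that $L$ is a.s.\ uniform on $r$ points for a constant $r$, or that $L$ is a.s.\ diffuse. Then there is a variable $U$, independent of $\cB$ and uniform on $r$ points or on $[0,1]$ respectively, such that $\sigma(L,Y)=\sigma(L,U)$.
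\end{Lem}

\begin{proof}
Embed the space in $[0,1]$ and set $U=L([0,Y])$. Given $\cB$, it is uniform on $\{1/r,\ldots,r/r\}$ or on $[0,1]$. Conversely, $Y=\inf\{t:L([0,t])\ge U\}$ a.s.
\end{proof}

\begin{Prop}\label{prop:third}
A third noise exists if and only if $d$ is constant. In that case there is a third noise, with $U_k$ uniform and independent of $\sigma(N)\vee\cT$, such that
\begin{align}
\cF^X_k\vee\sigma(K_k)=\sigma(K_k)\vee\cT\vee\sigma(U_k). \label{eq:enlarged}
\end{align}
\end{Prop}

\begin{proof}
By definition of $K_k$, the $\sigma$-fields $\cF^X_k$ and $\sigma(N)$ are conditionally independent given $K_k$. Since $\cT\subset\cF^X_k$, they remain so given $\sigma(K_k)\vee\cT$. Hence
\[
L_k:=\bP(X_{\le k}\in\cdot\mid\sigma(N)\vee\cT)
\]
is $\sigma(K_k)\vee\cT$-measurable.

Suppose that $d$ is constant. By Proposition \ref{prop:BL}, Lemma \ref{lem:quantile} applies to $Y=X_{\le k}$ and $\cB=\sigma(N)\vee\cT$, and it gives \eqref{eq:enlarged}. Joining $\cF^N_k$ to both sides shows that $(U_k)$ is a third noise.

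Conversely, let $(U_k)$ be a third noise. Since $\cF^{X,N}_k$ is countably generated up to null events, we may assume that $U_k$ is real. Set $\cB=\cF^N_k\vee\cT$; then $L_k$ is also the law of $X_{\le k}$ given $\cB$. Let $(Y'',U'')$ be a conditionally independent copy of $(X_{\le k},U_k)$ given $\cB$. Each of $X_{\le k}$ and $U_k$ is a $\cB$-measurable function of the other, so $\{Y''=X_{\le k}\}=\{U''=U_k\}$ a.s. Conditioning on $\cB$ gives
\[
1/d=\sum_u\bP(U_k=u)^2,
\]
which is constant.
\end{proof}

\subsection{Interpreting rigidity}

\begin{Prop}\label{prop:rigid}
The evolution is rigid if and only if $K_k$ is $\cF^X_k$-measurable for every $k$.
\end{Prop}

\begin{proof}
Suppose that the evolution is rigid. By Lemma \ref{lem:dirac}, $X'_k$ is $\cA_k$-measurable, and so
\[
\cA_k=\sigma(X,X')\vee\sigma(N_i:i\ne k).
\]
By \eqref{eq:kappa} and successive conditioning, the law of $N$ given $(X,X')$ is $\bigotimes_k\kappa^X_k$. This does not involve $X'$, so $N$ and $X'$ are conditionally independent given $X$. By construction, $X$ and $X'$ are conditionally independent given $N$. Using both facts, we get
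\begin{align}
K_k=\bP(X'_{\le k}\in\cdot\mid X,N)=\bP(X'_{\le k}\in\cdot\mid X).
\end{align}
Thus $K_k$ is measurable with respect to $\sigma(X)\cap\cF^N_k$, which is contained in $\cF^X_k$ by \eqref{eq:cap}.

Conversely, suppose that each $K_k$ is $\cF^X_k$-measurable. Then $\bP(X'\in\cdot\mid X,N)$, which is determined by $(K_k)_k$, is $\sigma(X)$-measurable. So $N$ and $X'$ are conditionally independent given $X$, and $\bP(N_k\in\cdot\mid X,X')=\kappa^X_k$ by Lemma \ref{lem:product}. The law of $X'_k=N_kX'_{k-1}$ given $(X,X')$ is therefore $\kappa^X_k*\delta_{X'_{k-1}}$. It is also $\delta_{X'_k}$, and Lemma \ref{lem:dirac} gives rigidity.
\end{proof}

\subsection{Identifying the reduced driving noise}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Claim (i) is in Proposition \ref{prop:third}. For $E\in\cC_k$ we have $1_E=\bP(E\mid N)$, so
\begin{align}
\cC_k\subset\sigma(K_k)\subset\cF^N_k. \label{eq:sandwich}
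\end{align}
The conditional independence in (ii) means that $K_k$ is $\cC_k$-measurable. Hence (ii) follows from Proposition \ref{prop:rigid}.

If the evolution is rigid, then $\sigma(K_k)=\cC_k$. If also $d$ is constant, \eqref{eq:enlarged} becomes \eqref{eq:res} with $\cG^N_k=\cC_k$.

Conversely, suppose that a resolution holds. Then $d$ is constant by (i). For $E\in\cG^N_k$ and $E'\in\cT\vee\sigma(U_k)$ we have
\[
\bP(E\cap E'\mid\cF^N_k)=1_E\,\bP(E').
\]
By \eqref{eq:res} and a monotone class argument, $K_k$ is $\cG^N_k$-measurable. Since $\cG^N_k\subset\cC_k$, it follows from \eqref{eq:sandwich} that $\cG^N_k=\cC_k=\sigma(K_k)$. The evolution is rigid by Proposition \ref{prop:rigid}.
\end{proof}

\section{Determining the common noise}\label{sec:common}

\begin{Lem}\label{lem:psi}
There is a version of $\Psi_l(\lambda,f)$ which is measurable in $(\lambda,f)$. For a bounded measurable function $h$ on $\Sigma$, the following are equivalent:
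\begin{enumerate}
\item $h(f)=\int h(g)\,\kappa_l(x,fx;\d g)$ for $\lambda\otimes\mu_l$-a.e.\ $(x,f)$;
\item $h$ is $\cI_l(\lambda)$-measurable;
\item $h(f)=\int h(g)\,\Psi_l(\lambda,f)(\d g)$ for $\mu_l$-a.e.\ $f$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $P_xh(f)$ be the integral in (i). Then $P_x$ is the orthogonal projection of $L^2(\mu_l)$ onto the functions of $fx$. The equivalences now follow from the definitions.

The Markov kernel $T_\lambda(f;\cdot)=\int\kappa_l(x,fx;\cdot)\,\lambda(\d x)$ preserves $\mu_l$, and
\[
\langle h-T_\lambda h,h\rangle=\int\|h-P_xh\|^2\,\lambda(\d x).
\]
So its invariant functions are exactly the $\cI_l(\lambda)$-measurable ones. By the pointwise ergodic theorem, $r^{-1}\sum_{i=1}^rT^i_\lambda h$ converges $\mu_l$-a.e.\ to the conditional expectation of $h$ given $\cI_l(\lambda)$. Embed $\Sigma$ as a Borel subset of $[0,1]$. Define $\Psi_l(\lambda,f)$ as the weak limit of $r^{-1}\sum_{i=1}^rT^i_\lambda(f;\cdot)$ when this limit exists and is carried by $\Sigma$, and as $\mu_l$ otherwise. This version is jointly measurable.
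\end{proof}

For $j\le k$ set $\cD_{k,j}=\cF^N_j\vee\sigma(\nu_{j+1,j},\ldots,\nu_{k,j})$. It is contained in $\cF^N_k$, and $\lambda_{k,j}$ is $\cD_{k,j}$-measurable.

\begin{Lem}\label{lem:filter}
For $j<l\le k$ we have
\begin{align}
\bP(N_l\in\cdot\mid\cF^{X,N}_{l-1}\vee\cD_{k,j})=\nu_{l,j}. \label{eq:nulj}
\end{align}
For $j\le l$ we have $\bP(X_l\in\cdot\mid\cD_{l,j})=\lambda_{l,j}$.
\end{Lem}

\begin{proof}
The $\sigma$-field $\cE=\cF^{X,N}_{l-1}\vee\sigma(N_i:i>l)$ is independent of $N_l$, and $\lambda_{l-1,j}$ is $\cE$-measurable. For fixed $\lambda$, the law of $f$ given $\Psi_l(\lambda,f)$ under $\mu_l$ is $\Psi_l(\lambda,f)$ itself. Hence the law of $N_l$ given $\cE\vee\sigma(\nu_{l,j})$ is $\nu_{l,j}$. By \eqref{eq:rec} this $\sigma$-field contains $\cD_{k,j}$, which proves \eqref{eq:nulj}.

The second claim holds for $l=j$. If it holds for $l-1$, then the law of $X_l$ given $\cD_{l-1,j}\vee\sigma(N_l)$ is $\delta_{N_l}*\lambda_{l-1,j}$. Conditioning on the smaller $\sigma$-field $\cD_{l,j}$ and using \eqref{eq:nulj}, we obtain $\nu_{l,j}*\lambda_{l-1,j}=\lambda_{l,j}$.
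\end{proof}

\begin{Prop}\label{prop:D}
For $j\le k$ we have $\cD_{k,j}=\cF^N_k\cap(\cF^N_j\vee\cF^X_k)$.
\end{Prop}

\begin{proof}
Let $j<l\le k$ and set $\cE_l=\cD_{l-1,j}\vee\sigma(N_{l+1},\ldots,N_k)$. By Lemma \ref{lem:filter},
\begin{align}
\bP((X_{l-1},N_l)\in\cdot\mid\cE_l)=\lambda_{l-1,j}\otimes\mu_l. \label{eq:pair}
\end{align}

For measurable $B\subset\Sigma$, set $h(f)=\Psi_l(\lambda_{l-1,j},f)(B)$. This random function is $\cD_{l-1,j}$-measurable and satisfies (ii) of Lemma \ref{lem:psi} with $\lambda=\lambda_{l-1,j}$. By that lemma and \eqref{eq:pair},
\[
\nu_{l,j}(B)=h(N_l)=\int h\,\d\kappa^X_l\quad\text{a.s.}
\]
So $\cD_{l,j}\subset\cD_{l-1,j}\vee\cF^X_l$. Induction on $l$ gives $\cD_{k,j}\subset\cF^N_j\vee\cF^X_k$.

Conversely, let $\phi$ be bounded and measurable for both $\cF^N_k$ and $\cF^N_j\vee\cF^X_k$. We show by induction on $l=j,\ldots,k$ that $\phi$ is measurable for $\cD_{l,j}\vee\sigma(N_{l+1},\ldots,N_k)$. The case $l=j$ is clear. If the claim holds for $l-1$, then $\phi=h(N_l)$ for a bounded $\cE_l$-measurable random function $h$. By \eqref{eq:Ak}, both $\phi$ and $h$ are $\cA_l$-measurable. Hence \eqref{eq:kappa} gives
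\[
h(N_l)=\bE[\phi\mid\cA_l]=\int h\,\d\kappa^X_l\quad\text{a.s.}
\]
By \eqref{eq:pair}, $h$ a.s.\ satisfies (i) of Lemma \ref{lem:psi} with $\lambda=\lambda_{l-1,j}$. Then (iii) yields $\phi=\int h\,\d\nu_{l,j}$, which is measurable for $\cE_l\vee\sigma(\nu_{l,j})$. This is the claim for $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
By Proposition \ref{prop:D} and \eqref{eq:cap}, $\cD_{k,j}$ decreases to $\cC_k$ as $j\to-\infty$. Set $\nu_l=\bP(N_l\in\cdot\mid\cC_l)$. By \eqref{eq:nulj} and reverse martingale convergence,
\[
\nu_{l,j}(B)=\bP(N_l\in B\mid\cD_{l,j})\longrightarrow\nu_l(B)\quad\text{a.s.}
\]
Condition \eqref{eq:nulj} on $\cF^{X,N}_{l-1}\vee\cC_k$ and let $j\to-\infty$. Since $\nu_l$ is $\cC_k$-measurable for $l\le k$, we obtain \eqref{eq:env}.

Successive conditioning now shows that the law of $N_{\le k}$ given $\cC_k$ is $\bigotimes_{l\le k}\nu_l$. Any $E\in\cC_k$ is a.s.\ of the form $\{N_{\le k}\in B\}$, and so $1_E=(\bigotimes_{l\le k}\nu_l)(B)$. This proves \eqref{eq:common}.
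\end{proof}

\section{The finite-state case}\label{sec:finite}

In this section $V$ is finite and $(\mu_k)$ is arbitrary.

\subsection{Finding the group}

The set $\Gamma$ is non-empty by compactness. Two trajectories which meet stay together, so distinct trajectories differ at all sufficiently negative times. Hence $\#\Gamma\le\#V$.

Restriction is a bijection from $\Gamma$ onto $\Gamma_k$. A word $(x_j,\ldots,x_k)$ extends to an element of $\Gamma_k$ if and only if it solves the recursion and $x_j\in\bigcap_{i<j}N_{j,i}V$. So $\Gamma_k$, listed in the lexicographic order of $(x_k,x_{k-1},\ldots)$, is $\cF^N_k$-measurable. Since $\#\Gamma=\#\Gamma_k$ for all $k$, Kolmogorov's zero-one law shows that $n=\#\Gamma$ is constant.

Given $N$, choose an enumeration $\bY^*$ uniformly at random. By Lemma \ref{lem:basic}, $(\bY^*,N)$ is an $n$-particle evolution. Its law is invariant under $\bY^*\mapsto\bY^*\circ\tau$ for $\tau\in\fS_n$.

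Call a measurable set $B\subset(V^n)^{\bZ}$ a \emph{tail set} if, for every $k$, it depends only on the coordinates at times $\le k$. Every event of $\cF^{\bY^*}_{-\infty}$ is a.s.\ of the form $\{\bY^*\in B\}$ with $B$ a tail set. It is independent of $N$, so
\begin{align}
\bP(\bY^*\in B)=\bP(\bY^*\in B\mid N)\in\frac1{n!}\bZ. \label{eq:atom}
\end{align}
We may therefore fix a tail set $B$ which defines an atom of $\cF^{\bY^*}_{-\infty}$. Each $B\tau=\{\vy\circ\tau:\vy\in B\}$ defines an atom too. Let $H$ be the subgroup of those $\tau$ for which the two atoms coincide. Replacing $B$ by the equivalent set $\bigcap_{\tau\in H}B\tau\setminus\bigcup_{\tau\notin H}B\tau$, we may assume that $B\tau=B$ for $\tau\in H$ and $B\tau\cap B=\emptyset$ for $\tau\notin H$.

Let $\cO$ be the set of enumerations which belong to $B$. It is a.s.\ non-empty by \eqref{eq:atom}, and so it is a single $H$-orbit. Since $B$ is a tail set, the restriction of $\cO$ to times $\le k$ is a measurable function of $\Gamma_k$. Let $\bY^{(k)}$ be the element of $\cO$ whose restriction is lexicographically least.

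\begin{Lem}\label{lem:unique}
Let $(\bY,N)$ be an $n$-particle evolution with $\bY\in\cO$ a.s. Then $\bY$ is uniform on $\cO$ given $N$.
\end{Lem}

\begin{proof}
Conditioning on an event of the remote past turns an evolution into an evolution. Let $Q$ be the law of $(\bY^*,N)$ conditioned on $\{\bY^*\in B\}$. Under $Q$, the first component is uniform on $\cO$ given $N$. Moreover the remote past of the pair is trivial, by the choice of $B$ and (i) of Proposition \ref{prop:BL}.

The law $Q'$ of $(\bY,N)$ satisfies $Q'\le\#H\cdot Q$. Under both laws, the pair is built by the same recursion from its past up to time $k$ and from an independent sequence of law $\bigotimes_{i>k}\mu_i$. Hence $\d Q'/\d Q$ is $Q$-a.s.\ a function of the past up to time $k$. As $k$ is arbitrary, the density is constant, and $Q'=Q$.
\end{proof}

\subsection{Factorizing an evolution}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
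Write $\cT=\cF^{\bX}_{-\infty}$. Each particle belongs to $\Gamma$, so $I_k$ is well defined and $\cF^{\bX,N}_k$-measurable. The enumerations $\bY^{(k)}$ differ by elements of $H$. Hence $Z=HI_k$ does not depend on $k$, and it is $\cT$-measurable by Proposition \ref{prop:BL}.

Fix a representative $\vi_z$ of each orbit $z$. Given $(\bX,N)$, choose $\bY$ uniformly in the non-empty set $\{\vy\in\cO:\vy\circ\vi_Z=\bX\}$. The conditional law of $\bY_{\le k}$ given $(\bX,N)$ is $\cF^{\bX,N}_k$-measurable. So $(N_i)_{i>k}$ is independent of $\cF^{\bX,\bY,N}_k$, and $(\bY,N)$ is an evolution under $\bP(\,\cdot\mid E)$ for every non-null $E\in\cT$. By Lemma \ref{lem:unique}, $\bY$ is uniform on $\cO$ given $\sigma(N)\vee\cT$.

Define $U_k$ by $\bY=\bY^{(k)}\circ U_k$. Then $U_k$ is uniform on $H$ and independent of $\sigma(N)\vee\cT$, and
\begin{align}
\bX=\bY^{(k)}\circ U_k\circ\vi_Z,\qquad I_k=U_k\circ\vi_Z. \label{eq:factor}
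\end{align}
This proves (ii).

By \eqref{eq:factor}, the indicator of any $E\in\cT$ is a function of $(Z,N,U_k)$. Since $(N,U_k)$ is independent of $\cT$, conditioning on $\cT$ shows that $E\in\sigma(Z)$. Formula \eqref{eq:factor} also shows that the law of $Z$ determines that of $(\bX,N)$. Conversely, let $(\bY,N)$ have law $Q$ and let $Z$ be an independent random orbit with any law. Then $(\bY\circ\vi_Z,N)$ is an evolution whose orbit variable is $Z$. This proves (i).

Finally, suppose that the particles exhaust $\Gamma$. Then $\Gamma_k$ is $\cF^{\bX}_k$-measurable, and hence so are $\bY^{(k)}_{\le k}$ and $I_k$. The map $\vi_Z$ is onto $[n]$, so $I_k$ and $Z$ determine $U_k$. Together with \eqref{eq:factor} this proves (iii).
\end{proof}

\begin{Rem}\label{rem:n}
Suppose that $\mu_k=\mu$. A fixed word in $\cS(\mu)$ whose product has rank $m_\mu$ a.s.\ occurs in $N$ arbitrarily far in the past. So the set $F_k=\bigcap_{j<k}N_{k,j}V$ of positions of the trajectories at time $k$ is an F-clique. Letting $k\to-\infty$ gives $n=m_\mu$. If the one-point motion is irreducible and aperiodic, the mono-particle evolution is unique in law. It then has the law of the first component of $\bY^*$, and $\pi_k$ is uniform on $F_k$, in agreement with \cite[Theorem 11]{BL}.
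\end{Rem}

\section{The iid case}\label{sec:iid}

In this section $\mu_k=\mu$ for all $k$.

\begin{proof}[Proof of Theorem \ref{thm:iid}]
(i) The pair $(X,N)$ is stationary, because its law is determined by $(\lambda_k)$. The multiplicity is a function of $X$ and is unchanged by a time shift of $(X,N)$. By ergodicity it is constant.

(ii) Let $p$ be a period of $(\lambda_k)$ and let $P$ be the transition matrix of the two-point motion. By \eqref{eq:rho} we have $\rho_{k+p}=\rho_k$, and by Lemma \ref{lem:basic} we have $\rho_k=\rho_{k-1}P$. So $\rho_1+\cdots+\rho_p$ is a finite invariant measure for $P$, and it is carried by the positive recurrent states. Also both marginals of $\rho_k$ are $\lambda_k$. This proves one implication.

Conversely, let $(x,y)$ be positive recurrent with $x,y\in\cS(\lambda_k)$. Taking $j=k-rp$ in \eqref{eq:rho} gives
\[
\rho_k\{(x,y)\}\ge\lambda_k\{x\}\lambda_k\{y\}\limsup_{r\to\infty}P^{rp}((x,y),(x,y))>0.
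\]

(iii) Let $R$ be the transition matrix of the $m$-point motion. As $R$ is a finite stochastic matrix, there is $p$ such that $R^{rp}$ converges to a matrix $R^\infty$ as $r\to\infty$. Passing to a subsequence in $\Lambda_k=\Lambda_{k-rp}R^{rp}$, we get $\Lambda_k=\Lambda R^\infty$ for some $\Lambda$. Hence $\Lambda_{k+p}=\Lambda_kR^p=\Lambda_k$, and (ii) applies on $V^m$.

In view of \eqref{eq:rigid}, it remains to show that $\vz\in V^{2m}$ is recurrent if and only if its components lie in one F-clique. Let $\vz$ be recurrent and let $g\in S$ have rank $m_\mu$. Then $\vz=sg\vz$ for some $s\in S$, so the components lie in the F-clique $sgV$. Conversely, let the components lie in an F-clique $gV$, and let $s\in S$. By minimality of the rank, $gs$ permutes $gV$, so some power of $gs$ fixes $\vz$. Thus $\vz$ is accessible from every state $s\vz$, and $\vz$ is recurrent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
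The rigid case follows from Theorem \ref{thm:main} and (i) of Theorem \ref{thm:iid}. Suppose that the evolution is not rigid. By Theorem \ref{thm:main}, no third noise can serve as $\Theta$. Set
\[
q_l=\nu_l\{f:fX_{l-1}=X_l\}.
\]
Since $\nu_l=\bP(N_l\in\cdot\mid\cC_l)$ is $\cF^X_l$-measurable and $(X,N)$ is stationary, $(q_l)$ is a stationary ergodic sequence in $[0,1]$.

Assume that $q_l=1$ a.s., that is, $\nu_l*\delta_{X_{l-1}}=\delta_{X_l}$. The pairs $(X',N)$ and $(X,N)$ have the same law and $\nu_l$ is a function of $N$, so also $\nu_l*\delta_{X'_{l-1}}=\delta_{X'_l}$. Then $X'_l$ is measurable for $\cF^X_l\vee\sigma(X'_{l-1})\subset\cA_l$. By Lemma \ref{lem:dirac} the evolution is rigid, a contradiction. Hence $\bP(q_0<1)>0$, and ergodicity gives $\prod_{l\le k}q_l=0$ a.s.

Let $L=\bP(X_{\le k}\in\cdot\mid\cC_k\vee\cT)$. By \eqref{eq:env} and the inclusion $\cT\subset\cF^{X,N}_{l-1}$, the coordinates under $L$ form a Markov chain with transition kernels $x\mapsto\nu_l*\delta_x$. Therefore
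\[
L\{X_{\le k}\}\le\prod_{l\le k}q_l=0\quad\text{a.s.},
\]
so $L$ is a.s.\ diffuse. Lemma \ref{lem:quantile} with $\cB=\cC_k\vee\cT$ now provides $\Theta_k$. The $\sigma$-fields $\cC_k$ and $\cT$ are independent because $\cC_k\subset\sigma(N)$.
\end{proof}

\end{document}
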